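\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A Short Proof of the Central Limit Theorem for\\ Supercritical Superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the joint central limit theorem of Ren, Song and Zhang for
supercritical superprocesses with finite second moments. The small, critical and large eigenvalue
regimes, and the independence of their limits, all follow from one inequality, which is proved by a
telescoping sum and a Taylor expansion. No excursion measure, law of large numbers or martingale
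central limit theorem is used. The extinction hypothesis of the original theorem is not needed.
\end{abstract}

\section{Introduction}

The fluctuations of a supercritical branching process along an eigenfunction of its mean semigroup
depend on whether the growth rate of that eigenfunction is below, at or above half the principal one.
This was found by Kesten and Stigum \cite{KS66} for multitype Galton-Watson processes and by Athreya
\cite{Ath69} in continuous time. Martingale central limit theorems were later applied to such problems
in \cite{AK, Janson, IKM}. For super Ornstein-Uhlenbeck processes, central limit theorems were obtained
in \cite{Mi} with four moments and in \cite{RSZ} with two. Building on their work \cite{RSZ2} on
branching Markov processes, Ren, Song and Zhang \cite{RSZ3} then treated general symmetric spatial
motions and spatially dependent branching. They showed that the three kinds of fluctuations converge
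jointly to independent normal variables. A functional version is in \cite{RSZ4}, and a version with
immigration is in \cite{Wang}.

The proof in \cite{RSZ3} consists of three successive limit arguments, one for each regime. It rests on
excursion measures, a law of large numbers, variance and covariance asymptotics, and a uniform
integrability lemma adapted from \cite{RSZ2}. Later papers on related models introduced two ideas that
we borrow. For super Ornstein-Uhlenbeck processes with infinite variance, Ren, Song, Sun and Zhao
\cite{RSSZ, RSSZ2} wrote all three fluctuations as sums of martingale increments over unit time
intervals and replaced the increments one at a time. They normalize each increment by the current
total mass, and use small value estimates for this mass together with an exponential rate in a one-step
limit theorem. Yang \cite{Yang} used the L\'evy-Khintchine representation of the superprocess in place
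of excursion measures. That paper allows non-local branching, takes bounded test functions under a
uniform Perron-Frobenius condition, and treats the regimes separately. See also \cite{Yang2}, where
occupation times in the critical regime are handled by a backward recursion under a fourth moment
condition.

The purpose of this paper is to prove the full theorem of \cite{RSZ3} from a single estimate, Lemma
\ref{lem:key}. At each time of a unit grid, we replace the sum of \emph{all the remaining} increments
by a normal variable with the same \emph{conditional} variance. This is a form of Lindeberg's method
\cite{Lin}; see \cite{Bol} for its use with martingales, and \cite{Alos} for a similar use of the
expected future variance in option pricing. The method is especially simple for a superprocess, because
the conditional variance is a linear functional of the current state. The L\'evy-Khintchine formula
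therefore gives the error of each step explicitly, and first moments suffice to add up the errors. We
never have to prove that a random quadratic variation converges, as we would in order to apply a
martingale central limit theorem, and the estimate does not distinguish between the regimes.

Besides the spectral facts needed to state the theorem, we quote only three textbook facts about
superprocesses: the two moment formulas in \eqref{moments} and the representation \eqref{LK}.

\subsection{Spatial process}

We keep the setting and most of the notation of \cite{RSZ3}. Let $m$ be a $\sigma$-finite Borel measure
of full support on a locally compact separable metric space $E$. Let $\xi=\{\xi_t,\Pi_x\}$ be an
$m$-symmetric Hunt process on $E$, possibly killed; all functions vanish at the cemetery. We suppose
that, for $t>0$, $\xi$ has a continuous, strictly positive and symmetric transition density $p_t(x,y)$
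with respect to $m$, and that
\begin{description}
\item[(a)] $\int_E p_t(x,x)\,m(dx)<\infty$ for every $t>0$;
\item[(b)] $\int_E p_{t_0}(x,x)^2\,m(dx)<\infty$ for some $t_0>0$.
\end{description}
We write $L^p$ for $L^p(E,m)$, $\|\cdot\|_p$ for its norm, and $\langle\cdot,\cdot\rangle_m$ for the
inner product of $L^2$.

\subsection{Superprocesses}

Let $a$, $b\ge0$ and $\beta\ge 0$ be bounded Borel functions on $E$, and let $n$ be a kernel with
$\sup_x\int_0^\infty y^2\,n(x,dy)<\infty$. Put
$$
\psi(x,\lambda)=-a(x)\lambda+b(x)\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,n(x,dy).
$$
The superprocess $X=\{X_t,\P_\nu\}$ is the Markov process in the space $\mathcal M_F(E)$ of finite
measures such that, for bounded Borel $F\ge0$,
$$
\P_\nu\big(e^{-\langle F,X_t\rangle}\big)=e^{-\langle u_F(\cdot,t),\nu\rangle},\qquad
u_F(x,t)+\Pi_x\int_0^t\beta(\xi_s)\psi(\xi_s,u_F(\xi_s,t-s))\,ds=\Pi_xF(\xi_t).
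$$
Here $\langle F,\nu\rangle=\int F\,d\nu$, $u_F$ is the unique locally bounded nonnegative solution, and
$\P_\nu$ also denotes expectation. Let $\{\F_t\}$ be the natural filtration of $X$, and define
$$
T_tF(x):=\Pi_x\Big[e^{\int_0^t(\beta a)(\xi_s)ds}F(\xi_t)\Big],\qquad
A(x):=\beta(x)\Big(2b(x)+\int_0^\infty y^2\,n(x,dy)\Big).
$$
Fix a constant $M$ with $|\beta a|+A\le M$. For bounded Borel $F$,
\begin{equation}\label{moments}
\P_\nu\langle F,X_t\rangle=\langle T_tF,\nu\rangle,\qquad
\mathrm{Var}_{\delta_x}\langle F,X_t\rangle=\int_0^tT_{t-u}[A(T_uF)^2](x)\,du;
\end{equation}
see \cite[Proposition 2.27 and Corollary 2.39]{Li11}.

The following description of $\{T_t\}$ is standard; see \cite[Section 1]{RSZ2} and
\cite[Section 2]{DS}. For $t>0$, $T_t$ is compact on $L^2$ and has a continuous symmetric density
$0<q_t\le e^{Mt}p_t$. There are numbers $\lambda_1<\lambda_2<\cdots$ without finite accumulation point,
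and an orthonormal basis $\{\phi_j^{(k)}:k\ge1,\ 1\le j\le n_k\}$ of $L^2$ made of continuous
functions, such that $n_k<\infty$ and $T_t\phi^{(k)}_j=e^{-\lambda_kt}\phi^{(k)}_j$ on $E$. Moreover
$n_1=1$ and $\phi_1:=\phi_1^{(1)}>0$.

Throughout the paper $X$ is supercritical, meaning $\lambda_1<0$, and the initial measure
$\mu\in\mathcal M_F(E)$ is nonzero and has compact support.

\subsection{Main result}

Put $H_t^{k,j}:=e^{\lambda_kt}\langle\phi_j^{(k)},X_t\rangle$ and
$W_t:=H^{1,1}_t=e^{\lambda_1t}\langle\phi_1,X_t\rangle$. The limits appearing in the theorem are
provided by the next lemma. It is known, but we include a proof in Section \ref{s:2}.

\begin{lemma}\label{lem:H}
If $2\lambda_k<\lambda_1$, then $H^{k,j}_t$ is a martingale converging in $L^2(\P_\mu)$ to a limit
$H^{k,j}_\infty$, and there is a constant $C$ such that
$$
\P_\mu\big(H_\infty^{k,j}-H_t^{k,j}\big)^2\le Ce^{(2\lambda_k-\lambda_1)t},\qquad t\ge0.
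$$
\end{lemma}

Let $W_\infty:=H^{1,1}_\infty$ and $\mathcal E:=\{W_\infty=0\}$. Since
$\P_\mu(W_\infty\mid\F_t)=W_t$ and $W_0>0$, we have $\P_\mu(\mathcal E^c)>0$, and $W_t>0$ a.s.\ on
$\mathcal E^c$ for each $t$.

Let $\C_l$ and $\C_c$ be the real linear spans of the $\phi_j^{(k)}$ with $2\lambda_k<\lambda_1$ and
with $2\lambda_k=\lambda_1$, respectively. Both are finite dimensional, and $\C_c$ may be $\{0\}$. Let
$\C_s$ be the set of real $f\in L^2\cap L^4$ orthogonal to $\C_l$ and $\C_c$. For $f\in\C_s$,
$h\in\C_c$ and $g=\sum_{k:2\lambda_k<\lambda_1}\sum_{j}b_j^k\phi_j^{(k)}\in\C_l$, define
$$
I_sg:=\sum_{k:2\lambda_k<\lambda_1}\sum_{j=1}^{n_k}e^{\lambda_ks}b_j^k\phi_j^{(k)},\qquad
\Gamma_t(g):=\sum_{k:2\lambda_k<\lambda_1}e^{-\lambda_kt}\sum_{j=1}^{n_k}b_j^kH_\infty^{k,j},
$$
and
$$
\sigma_f^2:=\int_0^\infty e^{\lambda_1s}\langle A(T_sf)^2,\phi_1\rangle_m\,ds,\quad
\rho_h^2:=\langle Ah^2,\phi_1\rangle_m,\quad
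\beta_g^2:=\int_0^\infty e^{-\lambda_1s}\langle A(I_sg)^2,\phi_1\rangle_m\,ds.
$$

\begin{thrm}[Ren, Song and Zhang \cite{RSZ3}]\label{main}
Let $f\in\C_s$, $h\in\C_c$ and $g\in\C_l$. Then $\sigma_f^2$, $\rho_h^2$ and $\beta_g^2$ are finite
and, under $\P_\mu(\cdot\mid\mathcal E^c)$, as $t\to\infty$,
$$
\left(W_t,\ \frac{\langle g,X_t\rangle-\Gamma_t(g)}{\sqrt{\langle\phi_1,X_t\rangle}},\
\frac{\langle h,X_t\rangle}{\sqrt{t\langle\phi_1,X_t\rangle}},\
\frac{\langle f,X_t\rangle}{\sqrt{\langle\phi_1,X_t\rangle}}\right)
\stackrel{d}{\to}\big(W^*,G_3(g),G_2(h),G_1(f)\big).
$$
The four components of the limit are independent, $W^*$ has the law of $W_\infty$ given
$\mathcal E^c$, $G_3(g)\sim\mathcal N(0,\beta_g^2)$, $G_2(h)\sim\mathcal N(0,\rho_h^2)$ and
$G_1(f)\sim\mathcal N(0,\sigma_f^2)$.
\end{thrm}

\begin{remark}\rm
In \cite{RSZ3} it is also assumed that $0<\P_{\delta_x}(X_t=0)<1$ for all $t>0$ and $x\in E$. We do not
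use this assumption. Our proof also yields stable convergence; see \eqref{stable}.
\end{remark}

\begin{remark}\rm
By linearity and the Cram\'er-Wold device, the theorem extends to finitely many functions from each
class. The covariances of the limit fields are the bilinear forms associated with $\sigma_f^2$,
$\rho_h^2$ and $\beta_g^2$, as in the corollaries of \cite{RSZ3}.
\end{remark}

\section{Preliminaries}\label{s:2}

For $c>0$, $\{X_{ct}\}$ is the superprocess with motion $\{\xi_{ct}\}$ and branching rate $c\beta$.
This change of time unit multiplies $\lambda_k$, $A$ and $\rho_h^2$ by $c$, and leaves $\sigma_f^2$,
$\beta_g^2$ and $H_\infty^{k,j}$ unchanged. So Lemma \ref{lem:H} and Theorem \ref{main} do not depend
on the unit, and \emph{from now on we take $t_0=2$}.

The symbol $\lesssim$ denotes inequality up to a constant factor. The constant may depend on the model,
on $\mu$ and, in Section \ref{s:3}, on the fixed functions $w,f,g,h$.

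\subsection{Estimates on the mean semigroup}

Put $w_0(x):=q_2(x,x)^{1/2}=\|q_1(x,\cdot)\|_2$. By (a) and (b), $w_0\in L^2\cap L^4$. Since $w_0$ is
continuous, $\langle w_0,\mu\rangle<\infty$. The Cauchy-Schwarz inequality gives, for $F\in L^2$,
\begin{equation}\label{point}
|T_sF|\le\|T_{s-1}F\|_2\,w_0\le e^{-\lambda_1s}\|F\|_2\,w_0,\qquad s\ge1.
\end{equation}
In particular, each eigenfunction is bounded by a multiple of $w_0$, and
\begin{equation}\label{mean}
e^{\lambda_1s}\,\P_\mu\langle|F|,X_s\rangle\lesssim\|F\|_2,\qquad s\ge1.
\end{equation}

Write $S_s:=e^{\lambda_1s}T_s$. Choose $\delta>0$ smaller than every nonzero number of the form
$\lambda_k-\lambda_1$ or $|\lambda_k-\lambda_1/2|$. By Parseval's identity, for $F\in L^2$, $f\in\C_s$
and $s\ge0$,
\begin{equation}\label{gap}
\|S_sF-\langle F,\phi_1\rangle_m\phi_1\|_2\le e^{-\delta s}\|F\|_2,\qquad
e^{\lambda_1s/2}\|T_sf\|_2\le e^{-\delta s}\|f\|_2.
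\end{equation}

\subsection{The L\'evy-Khintchine representation of $X_1$}

The random measure $X_1$ is infinitely divisible. More precisely, by
\cite[(2.5) and Theorem 2.21]{Li11}, there are a kernel $\kappa$ on $E$ and a kernel $L$ from $E$ to
$\mathcal M_F(E)\setminus\{0\}$, with $\kappa(x,E)+\int(1\wedge\langle1,\eta\rangle)L(x,d\eta)$
bounded, such that for bounded Borel $F\ge0$,
\begin{equation}\label{LK}
u_F(x,1)=\int F(y)\,\kappa(x,dy)+\int\big(1-e^{-\langle F,\eta\rangle}\big)L(x,d\eta).
\end{equation}
Define
$$
QF(x):=\int\langle F,\eta\rangle^2L(x,d\eta),\qquad
RF(x):=\int\big(e^{-\langle F,\eta\rangle}-1+\langle F,\eta\rangle\big)L(x,d\eta).
$$

\begin{lemma}\label{lem:step}
Let $F\in L^2\cap L^4$ and $s\ge0$.
\begin{description}
\item{(1)} If $F$ is real, then $\mathrm{Var}_\mu(\langle F,X_{s+1}\rangle\mid\F_s)=\langle QF,X_s\rangle$, and
\begin{equation}\label{Q}
QF=\int_0^1T_{1-u}[A(T_uF)^2]\,du,\qquad S_sQF\lesssim\|F\|_4^2\,w_0.
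\end{equation}
\item{(2)} If $F$ is complex with $\mathrm{Re}\,F\ge0$, then
\begin{equation}\label{step}
\P_\mu\big(e^{-\langle F,X_{s+1}\rangle}\mid\F_s\big)=\exp\{\langle RF-T_1F,X_s\rangle\}.
\end{equation}
\end{description}
\end{lemma}

\noindent\textbf{Proof:}
By \eqref{LK}, the law of $X_1$ under $\P_\nu$ is that of $\int\kappa(x,\cdot)\nu(dx)$ plus the sum of
the points of a Poisson process with intensity $L_\nu:=\int L(x,\cdot)\nu(dx)$. Recall that the sum
$\Sigma$ of a function $\varphi\in L^1(L_\nu)$ over these points has mean $\int\varphi\,dL_\nu$. If
$\varphi$ is real, its variance is $\int\varphi^2dL_\nu$. If $\mathrm{Re}\,\varphi\ge0$, then
$e^{-\Sigma}$ has mean $\exp\int(e^{-\varphi}-1)\,dL_\nu$. (The last identity is immediate for simple
$\varphi$, and both sides are continuous in $L^1(L_\nu)$.)

Comparing mean measures, we get $T_1(x,\cdot)=\kappa(x,\cdot)+\int\eta\,L(x,d\eta)$. Now use the Markov
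property, with $\nu=X_s$ and $\varphi(\eta)=\langle F,\eta\rangle$. This $\varphi$ is in $L^1(L_\nu)$
a.s., since $\P_\mu\langle T_1|F|,X_s\rangle<\infty$ by \eqref{mean}. We obtain \eqref{step} and the
formula for the conditional variance.

For bounded $F$, the identity in \eqref{Q} now follows from \eqref{moments}. Since
$(T_uF)^2\le e^{Mu}T_u(F^2)$, its right side is at most $Me^MT_1(F^2)$, which is finite for $F\in L^4$.
The identity thus extends to $|F|$ by monotone convergence, and then to $F$ by dominated convergence.
Finally, $S_sQF\lesssim S_{s+1}(F^2)\le\|F\|_4^2w_0$ by \eqref{point}.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:H}:}
The mean formula and the Markov property show that $H^{k,j}$ is a martingale. By Lemma
\ref{lem:step}(1), for $s\ge0$,
$$
\P_\mu\big(H^{k,j}_{s+1}-H^{k,j}_s\big)^2=e^{2\lambda_k(s+1)}\langle T_sQ\phi_j^{(k)},\mu\rangle
\lesssim e^{(2\lambda_k-\lambda_1)s}.
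$$
Martingale increments are orthogonal. Summing over $s=0,1,\dots$ shows that $H^{k,j}$ is bounded, hence
convergent, in $L^2(\P_\mu)$. Summing over $s=t,t+1,\dots$ gives the rate.
\hfill$\Box$

\section{Proof of the main theorem}\label{s:3}

For real $K\in L^2\cap L^4$, consider the normalized martingale increment
$$
D_s(K):=e^{\lambda_1s/2}\big(\langle K,X_{s+1}\rangle-\langle T_1K,X_s\rangle\big).
$$
We first compare a sum of such increments with a mixed normal variable. The bound is uniform in the
number of terms.

\begin{lemma}\label{lem:key}
Fix $w\in L^2\cap L^4$ with $w\ge w_0$. There is a function $\omega$, with $\omega(r)\to0$ as
$r\to\infty$, for which the following holds. Let $r\ge1$, and let $K_0,\dots,K_{J-1}$ be real Borel
functions with $|K_l|\le c_lw$, where $c_l\ge0$ and $\sum_lc_l^2\le1$. Put
$$
Z:=\sum_{l=0}^{J-1}D_{r+l}(K_l),\qquad v:=\sum_{l=0}^{J-1}\langle QK_l,\phi_1\rangle_m.
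$$
Then
\begin{equation}\label{key}
\P_\mu\left|\P_\mu\big(e^{-iZ}\mid\F_r\big)-e^{-vW_r/2}\right|
\lesssim\omega(r)+\sum_{l=0}^{J-1}e^{-\delta l}c_l^2.
\end{equation}
\end{lemma}

\noindent\textbf{Proof:}
For $0\le l\le J$, put $\epsilon_l:=e^{\lambda_1(r+l)/2}\le1$ and
$$
V_l:=\sum_{j=l}^{J-1}S_{j-l}QK_j,\qquad
U_l:=\exp\Big\{-i\sum_{j=0}^{l-1}D_{r+j}(K_j)-\frac12\epsilon_l^2\langle V_l,X_{r+l}\rangle\Big\}.
$$
Here $\epsilon_l^2\langle V_l,X_{r+l}\rangle$ is the conditional variance, given $\F_{r+l}$, of the
part of $Z$ still to come. Since $QK_j\le c_j^2Qw$, \eqref{Q} gives $0\le V_l\lesssim w$. In particular
$|U_l|\le1$. Note also that $U_J=e^{-iZ}$. We will show that $U_l$ is nearly a martingale.

Apply \eqref{step} to $F_l:=i\epsilon_lK_l+\frac12\epsilon_{l+1}^2V_{l+1}$. Using
$\epsilon_{l+1}^2T_1V_{l+1}=\epsilon_l^2(V_l-QK_l)$, we find
$$
\P_\mu(U_{l+1}\mid\F_{r+l})=U_l\,e^{\langle\Delta_l,X_{r+l}\rangle},\qquad
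\Delta_l:=RF_l+\frac12\epsilon_l^2QK_l.
$$
Both $U_l$ and this conditional expectation have modulus at most 1, and the exponential function is
1-Lipschitz on the closed left half-plane. Hence they differ by at most
$\langle|\Delta_l|,X_{r+l}\rangle$. Summing over $l$ and using \eqref{mean}, we get
\begin{equation}\label{tele}
\P_\mu\big|\P_\mu(e^{-iZ}\mid\F_r)-U_0\big|\lesssim\sum_{l=0}^{J-1}\epsilon_l^{-2}\|\Delta_l\|_2.
\end{equation}

Write $y=\epsilon_l\langle K_l,\eta\rangle$ and
$z=\frac12\epsilon_{l+1}^2\langle V_{l+1},\eta\rangle\ge0$. Then $\Delta_l(x)$ is the integral against
$L(x,d\eta)$ of
$$
e^{-iy-z}-1+iy+z+\frac{y^2}2
=\Big(e^{-iy}-1+iy+\frac{y^2}2\Big)+(1-e^{-iy})(1-e^{-z})+(e^{-z}-1+z),
$$
whose modulus is at most $y^2(1\wedge|y|)+|y|z+z^2$. We have
$|y|\le c_l\epsilon_l\langle w,\eta\rangle$, $c_l\epsilon_l\le e^{\lambda_1r/2}$ and
$z\lesssim\epsilon_l^2\langle w,\eta\rangle$. Therefore
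$$
\epsilon_l^{-2}|\Delta_l|\lesssim c_l^2\Lambda_r+\epsilon_lQw,\qquad\mbox{where}\quad
\Lambda_r(x):=\int\langle w,\eta\rangle^2\big(1\wedge e^{\lambda_1r/2}\langle w,\eta\rangle\big)L(x,d\eta).
$$
So the right side of \eqref{tele} is $\lesssim\omega(r):=\|\Lambda_r\|_2+e^{\lambda_1r/2}$. Since
$\Lambda_r\le Qw\lesssim w_0$, dominated convergence, first in $\eta$ and then in $x$, shows that
$\omega(r)\to0$.

Finally, by \eqref{mean} and \eqref{gap},
$$
\P_\mu\big|U_0-e^{-vW_r/2}\big|\lesssim\|V_0-v\phi_1\|_2\le\sum_{l=0}^{J-1}e^{-\delta l}\|QK_l\|_2
\lesssim\sum_{l=0}^{J-1}e^{-\delta l}c_l^2.
$$
This proves \eqref{key}.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}
Put $f_t:=f+t^{-1/2}h$ and
$$
Y_t:=e^{\lambda_1t/2}\big(\langle f_t,X_t\rangle+\langle g,X_t\rangle-\Gamma_t(g)\big).
$$
For large $t$, let $N:=\lfloor t-\log\log t\rfloor$ and $r:=t-N$. Thus $r\to\infty$ and $N/t\to1$, while
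$e^{-\lambda_1r/2}$ grows only like a power of $\log t$. We apply Lemma \ref{lem:key} with $J=2N$ and
$$
K_l:=\begin{cases}
e^{\lambda_1(N-l)/2}\,T_{N-l-1}f_t,&0\le l<N,\\[2pt]
-e^{\lambda_1(N-l)/2}\,I_{l+1-N}\,g,&N\le l<2N.
\end{cases}
$$
Denote the corresponding $Z$ and $v$ by $Z_t$ and $v_t$.

First, we check the hypothesis of the lemma. We have $e^{\lambda_1s/2}T_sh=h$ and $|h|\lesssim w_0$.
By \eqref{point}, \eqref{gap} and the choice of $\delta$,
$$
e^{\lambda_1s/2}|T_sf|+e^{-\lambda_1s/2}|I_sg|\lesssim e^{-\delta s}w_0,\qquad s\ge1.
$$
Hence $|K_l|\lesssim(e^{-\delta|l-N|}+t^{-1/2})(w_0+|f|)$, the term $|f|$ being needed only for
$l=N-1$. The sum over $l<2N$ of the squares of these coefficients is bounded in $t$. So the hypothesis
holds with $w$ a large multiple of $w_0+|f|$ and $c_l$ a small multiple of
$e^{-\delta|l-N|}+t^{-1/2}$, both multiples independent of $t$. As
$\sum_le^{-\delta l}c_l^2\lesssim e^{-\delta N}+t^{-1}$, we conclude that
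\begin{equation}\label{approx}
\P_\mu\big(e^{-iZ_t}\mid\F_r\big)-e^{-v_tW_r/2}\to0\quad\mbox{in }L^1(\P_\mu).
\end{equation}

Next, we compare $Z_t$ with $Y_t$. Since $T_uI_sg=I_{s-u}g$, both halves of the sum $Z_t$ telescope:
$$
Z_t=e^{\lambda_1t/2}\big(\langle f_t,X_t\rangle-\langle T_Nf_t,X_r\rangle
+\langle g,X_t\rangle-\langle I_Ng,X_{t+N}\rangle\big).
$$
Consequently,
$$
Y_t-Z_t=e^{\lambda_1t/2}\langle T_Nf_t,X_r\rangle
+\sum_{k:2\lambda_k<\lambda_1}e^{(\lambda_1/2-\lambda_k)t}\sum_{j=1}^{n_k}b_j^k\big(H^{k,j}_{t+N}-H^{k,j}_\infty\big).
$$
Using \eqref{mean} and \eqref{gap} for the first term and Lemma \ref{lem:H} for the second, we get
\begin{equation}\label{rest}
\P_\mu|Y_t-Z_t|\lesssim e^{-\lambda_1r/2}\big(e^{-\delta N}+t^{-1/2}\big)+e^{-\delta N}\to0.
\end{equation}

We now compute $v_t$. By \eqref{Q} and the symmetry of $T_{1-u}$,
$$
\langle QK_l,\phi_1\rangle_m=\int_0^1e^{\lambda_1(u-1)}\langle A(T_uK_l)^2,\phi_1\rangle_m\,du.
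$$
Substituting $s=N-l-1+u$ for $l<N$ and $s=l+1-N-u$ for $l\ge N$, and summing over $l$, gives
$$
v_t=\int_0^N\big\langle A\big(e^{\lambda_1s/2}T_sf+t^{-1/2}h\big)^2,\phi_1\big\rangle_m\,ds
+\int_0^Ne^{-\lambda_1s}\langle A(I_sg)^2,\phi_1\rangle_m\,ds.
$$
Since $v_t\le\langle Qw,\phi_1\rangle_m<\infty$, the case $h=0$ shows that $\sigma_f^2$ and $\beta_g^2$
are finite. Also $\rho_h^2\le M\|h\|_4^2<\infty$. In the first integral, the term in $h^2$ equals
$(N/t)\rho_h^2$. By \eqref{gap}, the cross term is at most
$2t^{-1/2}\delta^{-1}\|f\|_2\|Ah\phi_1\|_2$ in absolute value, and $Ah\phi_1\in L^2$ because
$h,\phi_1\in L^4$. Thus
$$
v_t\to v_\infty:=\sigma_f^2+\rho_h^2+\beta_g^2.
$$
Together with \eqref{approx} and \eqref{rest}, this shows that
$\P_\mu(e^{-iY_t}\mid\F_r)\to e^{-v_\infty W_\infty/2}$ in $L^1(\P_\mu)$.

If $\Theta$ is bounded and $\F_\infty$-measurable, then $\P_\mu(\Theta\mid\F_r)\to\Theta$ in
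$L^1(\P_\mu)$. It follows that
\begin{equation}\label{stable}
\lim_{t\to\infty}\P_\mu\big(\Theta e^{-iY_t}\big)
=\P_\mu\Big(\Theta\exp\Big\{-\frac12\big(\sigma_f^2+\rho_h^2+\beta_g^2\big)W_\infty\Big\}\Big).
\end{equation}
Take $\Theta=e^{-i\theta_0W_\infty}\mathbf 1_{\mathcal E^c}$ and replace $f,h,g$ by
$\theta_1f,\theta_2h,\theta_3g$, where $\theta_0,\dots,\theta_3\in\R$. By L\'evy's continuity theorem,
under $\P_\mu(\cdot\mid\mathcal E^c)$,
\begin{align*}
&\Big(W_\infty,\ e^{\lambda_1t/2}\big(\langle g,X_t\rangle-\Gamma_t(g)\big),\
t^{-1/2}e^{\lambda_1t/2}\langle h,X_t\rangle,\ e^{\lambda_1t/2}\langle f,X_t\rangle\Big)\\
&\qquad\stackrel{d}{\to}\big(W^*,\ \sqrt{W^*}\,G_3(g),\ \sqrt{W^*}\,G_2(h),\ \sqrt{W^*}\,G_1(f)\big),
\end{align*}
where $W^*,G_3(g),G_2(h),G_1(f)$ are independent with the stated laws. Since $W_t\to W_\infty$ in
probability, the first component on the left may be replaced by $W_t$. As $W^*>0$ a.s., the continuous
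mapping theorem allows us to divide the other three components by
$\sqrt{W_t}=e^{\lambda_1t/2}\sqrt{\langle\phi_1,X_t\rangle}$. This gives the theorem.
\hfill$\Box$

\end{document}
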